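# Absence of power-law localization in one dimensional systems with stationary correlated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay of eigenstates is analysed in tight-binding chains with arbitrary stationary correlations. A numerical shape analysis by Varga and Pipek left open the possibility of power-law localization in the presence of correlated disorder. We prove that it occurs in no stationary chain with bounded coefficients and with hopping bounded away from zero. With probability one, every eigenstate whose envelope is close enough to monotone decays exponentially. Its rate is the Lyapunov exponent, which is then necessarily positive. This excludes stretched exponential envelopes as well. A state bounded above by $m^{-\alpha}$, $\alpha>1/2$, must fall below $\exp(-a\ln^2m)$ infinitely often, for some $a>0$. An exactly renormalizable chain shows that this order is optimal.

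## 1. Introduction

Varga and Pipek [1] compared the participation number and the Shannon entropy of numerically computed states with those of ideal envelopes, continuing a scaling study by Izrailev, Kottos and Tsironis [2]. Their data resembled $c_m\sim m^{-3}$ for the random binary dimer model, and $c_m\sim m^{-6}$ for two generalizations of it. They concluded that power-law localization could not be excluded for correlated disorder.

The eigenvalue problem in question is

$$Ec_m=(Jc)_m:=\varepsilon_mc_m+V_mc_{m+1}+V_{m-1}c_{m-1},\qquad m\in\mathbb Z. \tag{1}$$

We call (1) a *stationary chain* if the sequence $(\varepsilon_m,V_m)$ is stationary and ergodic, and if $|\varepsilon_m|\le C_0$ and $C_0^{-1}\le V_m\le C_0$ for some constant $C_0$. Nothing else is assumed about the correlations. An *eigenstate* is a real solution with $\sum c_m^2=1$.

The dimer model [3] and Model A of [1] become stationary chains after a random shift of the origin by zero or one site. Model B of [1], due to Dunlap, Kundu and Phillips [4], is a stationary chain when its box width is less than 2. Bounded quasiperiodic, limit-periodic, substitution and long-range correlated potentials are also covered.

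For potentials built from independent blocks, exponential localization was proved by De Bièvre and Germinet [5] and by Damanik, Sims and Stolz [6]. For weak independent disorder, Rifkind and Virág [7] found the limiting random envelope. These results rest on independence. The main tool for general stationary chains is Kotani theory [8, 9]. It concerns Lebesgue almost every energy, whereas the eigenvalues form a countable set that depends on the sample.

Stationarity alone does not imply exponential localization, since there are limit-periodic operators with point spectrum and zero Lyapunov exponent [10, 11]. Nor does it imply a monotone envelope, as the quasiperiodic eigenstates described by Jitomirskaya and Liu [12] show. Without stationarity, power-law localization does occur, for example in decaying random potentials [13, 14].

In this paper we settle the question of [1] for all stationary chains at once. Theorem 1 shows that an eigenstate either decays exponentially or rises again after its minima, by an amount that we bound from below. Theorem 2 shows that the bound has the correct order. We know of no earlier restriction of this kind on individual eigenstates under stationarity alone.

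The proof of Theorem 1 starts from Kotani's idea of comparing the Lyapunov exponent at complex energy with its derivative. The example in Theorem 2 uses the polynomial renormalization of Jacobi matrices developed in [15, 16]. We let the polynomial change from level to level so as to produce point spectrum, which is absent in the quadratic iterations studied in [17].

## 2. Shape analysis

The analysis in [1] describes the charge distribution $Q_m=c_m^2$ by $D=(\sum Q_m^2)^{-1}$ and $H=-\sum Q_m\ln Q_m$. We need quantities adapted to the tail. Put

$$\mathbf c_m=(c_{m+1},V_mc_m)^T,\qquad r_m=|\mathbf c_m|.$$

The envelope $r_m$ never vanishes and is comparable to $(Q_m+Q_{m+1})^{1/2}$. Define

$$F(L)=-\ln\sum_{m>L}Q_m,\qquad G(L)=\sum_{1\le n<L}\frac{F(n)}n,\qquad R(L)=\ln L+\max_{0\le m\le n\le L}\ln\frac{r_n}{r_m}. \tag{2}$$

The function $F$ measures the decay. The *rebound* $R$ measures the largest rise of the envelope within distance $L$. For any envelope that is monotone up to powers of $m$, $R(L)=O(\ln L)$. We discuss the right tail; the left tail follows by reflection.

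At a complex energy $z$, equation (1) reads $\mathbf c_m=A_m(z)\mathbf c_{m-1}$, with

$$A_m(z)=\frac1{V_m}\begin{pmatrix}z-\varepsilon_m&-1\\V_m^2&0\end{pmatrix},\qquad \det A_m=1.$$

We write $T(n,m;z)=A_n\cdots A_{m+1}$. The matrices $A_m^{\pm1}$ are bounded, so $F(n)=O(n)$ and the increments of $R$ are bounded. Moving the origin therefore changes $R$ by a bounded amount and, for large $L$, changes $G$ by a bounded factor.

Let $\mathbb E$ denote the disorder average. The Lyapunov exponent is $\gamma(z)=\lim L^{-1}\mathbb E\ln\|T(L,0;z)\|\ge0$. The density of states $\mathcal N$ is the averaged spectral measure of $\delta_0$. We use two standard facts [18, 19]. First, almost surely, for every $x$, the normalized eigenvalue distribution of $J$ restricted to $(x,x+L]$ tends weakly to $\mathcal N$. Second, the Thouless formula

$$\gamma(z)=\int\ln|\lambda-z|\,d\mathcal N(\lambda)-\mathbb E\ln V_0 \tag{3}$$

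holds for all $z\in\mathbb C$. In particular, $\gamma(z)>0$ off the real axis.

A small rebound makes the recursion stable.

**Lemma 1.** *Let $c$ be an eigenstate with energy $E$, and let $R=R(L)$. There is a constant $C$, depending only on $C_0$, with the following properties.*

*(i) If $|z-E|\le e^{-2R}$, then $\|T(L,0;z)\|\le Ce^{2R}r_0/r_L$.*

*(ii) For every real $u\in\ell^2(\mathbb Z)$ there is a solution $\tilde u$ of (1) at energy $E$ such that $\|u-\tilde u\|_{\ell^2[0,L]}\le Ce^{2R}\|(J-E)u\|$.*

*Proof.* Put $w=R-\ln L$, so that $r_n\le e^wr_m$ for $0\le m\le n\le L$. At site $m$ use the positively oriented orthonormal frame whose first vector is $\mathbf c_m/r_m$. In these frames,

$$A_m(E)=\begin{pmatrix}r_m/r_{m-1}&\xi_m\\0&r_{m-1}/r_m\end{pmatrix},\qquad|\xi_m|\le C.$$

Thus $T(n,m;E)$ has diagonal entries $r_n/r_m$ and $r_m/r_n$, and its corner entry is

$$\frac{r_m}{r_n}\sum_{k=m+1}^n\xi_k\frac{r_n^2}{r_kr_{k-1}}.$$

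Hence $\|T(n,m;E)\|\le Kr_m/r_n$, with $K=CLe^{2w}$.

Expand $T(L,0;z)$ in powers of $z-E$. The ratios of envelopes telescope, up to one bounded factor for each insertion of $A_k(z)-A_k(E)$. The term of order $p$ is therefore at most $K\binom Lp(CK|z-E|)^p\,r_0/r_L$. Since $KL=Ce^{2R}$, summation gives (i).

For (ii), let $f=(J-E)u$. Then $\mathbf u_m=A_m\mathbf u_{m-1}+(f_m/V_m,0)^T$. Denote the frame components of the source by $f_m',f_m''$. A particular solution on $[0,L]$ has the frame components

$$q_m=-\sum_{n=m+1}^L\frac{r_n}{r_m}f_n'',\qquad p_m=\sum_{n=1}^m\frac{r_m}{r_n}(\xi_nq_{n-1}+f_n').$$

Both kernels have entries at most $e^w$, and hence operator norm at most $2e^R$. The particular solution thus has norm at most $Ce^{2R}\|f\|$. Subtracting it from $\mathbf u$ leaves a solution of the homogeneous equation. ∎

The next lemma connects individual eigenstates with the Lyapunov exponent. For a sequence that is square summable at $+\infty$, put

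$$g_n(u)=\ln\frac{\sum_{m\ge n}|u_m|^2}{\sum_{m>n}|u_m|^2}\ge0.$$

**Lemma 2.** *Let $z=E+i\eta$ with $\eta>0$, and let $u$ be the solution at energy $z$ that is square summable at $+\infty$. Then $\mathbb Eg_0(u)=2\gamma(z)$. Moreover, for every eigenstate $c$ with energy $E'$ and every $n$,*

$$g_n(u)\ge\frac{\eta^2}{(E'-E)^2+\eta^2}\,g_n(c). \tag{4}$$

*Proof.* The first statement is Kotani's identity [8, 9]. To recall its proof, the Oseledets theorem gives $|\mathbf u_m|=e^{-\gamma(z)m+o(m)}$. The telescoping sum $\sum_{n=1}^Lg_n(u)$ is then $2\gamma(z)L+o(L)$, and the ergodic theorem applies.

For (4) we may assume $c_n\ne0$. Let a superscript $+$ denote restriction to the sites $m>n$. Then

$$(J^+-z)u^+=-V_nu_n\delta_{n+1},\qquad (J^+-E')c^+=-V_nc_n\delta_{n+1}.$$

The first equation shows that $u_n\neq0$. Together they give

$$u^+/u_n=(J^+-z)^{-1}(J^+-E')\,c^+/c_n.$$

The map $\lambda\mapsto(\lambda-E')/(\lambda-z)$ sends the real line into a circle through $0$ of diameter $|z-E'|/\eta$. By the spectral theorem,

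$$\frac{|u_n|^2}{\|u^+\|^2}\ge P\frac{c_n^2}{\|c^+\|^2},\qquad P=\frac{\eta^2}{|z-E'|^2}\le1.$$

Now use $\ln(1+Py)\ge P\ln(1+y)$ for $y\ge0$. ∎

Finally, we need to count states per site. The eigenvalues are simple and can be enumerated measurably [20]. The *anchor* $x_j$ of the eigenstate $c^j$, with energy $E_j$, is the largest $x$ such that $\sum_{m<x}Q_m\le1/4$. The functions $F_j,G_j,R_j$ are those of (2) with the origin at $x_j$. In particular, $F_j(-1)\le\ln\frac43\le F_j(0)$.

For a measurable, translation invariant set of states, let $\mu$ be the expected number of its members anchored at $0$. Stationarity gives the mass transport identity

$$\mathbb E\sum_jf_j(0)=\int\sum_nf_j(n)\,d\mu(j) \tag{5}$$

for every nonnegative, translation covariant $f_j(n)$. Taking $f_j(n)=(c_n^j)^2$ times a function of $E_j$ shows that the energy distribution of $\mu$ is at most $\mathcal N$. In particular, $\mu$ has mass at most one. A $\mu$-null set almost surely contains no state of the chain.

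## 3. Results and discussion

**Theorem 1.** *In any stationary chain the following holds with probability one. If an eigenstate with energy $E$ satisfies*

$$R(L)=o(G(L))\qquad\text{and}\qquad R(L)=O(L^\beta)\ \text{ for some }\beta<1, \tag{6}$$

*then $\gamma(E)>0$ and $\displaystyle\lim_{m\to\infty}\frac{\ln r_m}m=-\gamma(E)$.*

Since $F(L)\to\infty$, every eigenstate has $G(L)/\ln L\to\infty$. Thus every eigenstate that is monotone up to powers of $m$ satisfies (6) and is exponentially localized.

**Corollary.** *In any stationary chain, with probability one:*

*(a) No eigenstate satisfies $r_m\ge m^{-\kappa}$ for all large $m$, whatever the value of $\kappa$.*

*(b) No eigenstate has $\ln r_m\sim-\kappa m^\beta$ with $\kappa>0$ and $0<\beta<1$.*

*(c) If an eigenstate has $r_m=O(m^{-\alpha})$ with $\alpha>1/2$, then $r_m\le\exp(-a\ln^2m)$ for some $a>0$ and infinitely many $m$.*

*Proof.* A state as in (a) has $R=O(\ln L)$. A state as in (b) has $R=o(L^\beta)$, with $G$ of order $L^\beta$. A state violating (c) has $R=o(\ln^2L)$, with $G$ at least of order $\ln^2L$. In each case (6) holds, and exponential decay is a contradiction. ∎

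**Theorem 2.** *For every $\alpha>1/2$ there is a stationary chain that almost surely has an orthonormal basis of eigenstates $c^x$, $x\in\mathbb Z$, satisfying*

$$|c^x_m|\le C(1+|m-x|)^{-\alpha},\qquad|\ln(r_m/r_n)|\le C\ln^2(2+|m-n|). \tag{7}$$

These states have $R=O(\ln^2L)=O(G)$, and they do not decay exponentially. So $o(G)$ cannot be replaced by $O(G)$ in (6), and part (c) is optimal up to the value of $a$.

### 3.1. Proof of Theorem 1

**Step 1: uniform classes.** For a state satisfying (6), put

$$\ell_j(t)=\max\{L:R_j(L)\le t\},\qquad F_j^t=F_j(\ell_j(t)).$$

We call $[x_j,x_j+\ell_j(t)]$ its *window*. The second condition in (6) gives $\ell_j(t)\ge t^{1+\delta}$ for some $\delta\in(0,1]$ and all large $t$.

The first condition gives

$$I_j(M):=\sum_{1\le L\le e^M}\frac{R_j(L+1)-R_j(L)}{F_j(L)}=o(M),\qquad M\to\infty. \tag{8}$$

Indeed, for each $\epsilon>0$ the function $R_j-\epsilon G_j$ is bounded above, while $1/F_j$ is bounded and nonincreasing. Summation by parts yields $I_j(M)\le\epsilon\sum_{L\le e^M}1/L+C_{j,\epsilon}$.

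By Egorov's theorem, the states satisfying (6) form, up to a $\mu$-null set, a countable union of classes $\mathcal C$ of the following kind. There are constants $\delta,\ell_0,t_0$ such that, throughout $\mathcal C$:

- at least half of the charge lies in $[x_j,x_j+\ell_0]$;
- $\ell_j(t)\ge t^{1+\delta}\ge\ell_0$ for $t\ge t_0$;
- (8) holds uniformly along integers $M$.

It suffices to treat one class. From now on $\mu$ is restricted to $\mathcal C$, and $\nu$ is its energy distribution. We take $t\ge t_0\ge1$ and enlarge $t_0$ when needed.

**Step 2: a window contains few resonant states.** We claim that, for $j\in\mathcal C$, at most eight states $i\in\mathcal C$ have their anchor in the window of $j$ and satisfy $|E_i-E_j|\le2e^{-3t}$.

Let $Y=[x_j,x_j+\ell_j(t)+\ell_0]$. The rebound of $c^j$ on $Y$ is at most $t+C\ell_0$. Let $\Pi$ be the orthogonal projection onto the restrictions to $Y$ of the solutions at energy $E_j$. It has rank at most two. By Lemma 1(ii), each state $i$ in the claim satisfies

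$$\|1_Yc^i-\Pi c^i\|\le Ce^{2t+2C\ell_0}e^{-3t}\le\tfrac12.$$

Also $\|1_Yc^i\|^2\ge1/2$, so $\|\Pi c^i\|^2\ge1/4$. The states are orthonormal, and hence $\sum_i\|\Pi c^i\|^2\le2$. This proves the claim.

**Step 3: the Lyapunov exponent is positive.** Put

$$\eta=e^{-7t},\qquad P_t(y)=\frac{\eta^2}{y^2+\eta^2},$$

$$p(E,t)=\int P_t(E_j-E)\,d\mu(j),\qquad\Gamma(E,t)=\gamma(E+i\eta).$$

Let $U$ be the set of states in $\mathcal C$ with $|E_j-E|\le e^{-3t}$. Any site lies in at most eight windows of states in $U$: apply Step 2 to the one with the leftmost anchor. By (5),

$$\int_U\ell_j(t)\,d\mu\le8. \tag{9}$$

Outside $U$ we have $P_t(E_j-E)\le e^{-8t}$. Together with (9), this gives $p(E,t)\le9t^{-1-\delta}$.

Next, sum (4) over the states of $U$ whose windows contain $0$, and average using (5). The sum of $g_n(c^j)$ over the window of $j$ is $F_j^t-F_j(-1)$. This is at least $F_j^t/2$, because $F_j^t\ge\ln2$. We obtain

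$$\int_UP_t(E_j-E)\,F_j^t\,d\mu\le32\,\Gamma(E,t). \tag{10}$$

For $K\ge1$, let $B$ be the set of energies with $\gamma(E)=0$ such that, for all $y>0$,

$$\mathcal N([E-y,E+y])+\min(y,1)\le K\,\nu([E-y,E+y]).$$

For any Radon measure $\sigma$, the ratio $\sigma([E-y,E+y])/\nu([E-y,E+y])$ has a finite limit as $y\to0$ for $\nu$-almost every $E$ [21]. So, as $K\to\infty$, the sets $B$ exhaust $\{\gamma=0\}$ up to a $\nu$-null set. We must show that $\nu(B)=0$.

Since $P_t(y)$ decreases with $|y|$, the definition of $B$ and (3) give, for $E\in B$,

$$-\partial_t\Gamma=7\int P_t(\lambda-E)\,d\mathcal N(\lambda)\le7Kp,\qquad p\ge\frac{e^{-7t}}{2K}. \tag{11}$$

Choose $t_1\ge t_0$ so that $e^{-8t}\le p/4$ on $B$ for $t\ge t_1$. For a large integer $M$, let $t_M(E)>t_1$ be the first time at which the continuous, nonincreasing function $p(E,\cdot)$ equals $32e^{-M}$. Since $\gamma(E)=0$,

$$\Gamma(E,t_M)\le7K\int_0^\infty\min(32e^{-M},9t^{-1-\delta})\,dt\le Ce^{-M\delta/(1+\delta)}. \tag{12}$$

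We now show that $\Gamma$ cannot decrease this fast. Let $t_1\le t\le t_M$. By (9), the states of $U$ with $\ell_j(t)>e^M$ have measure at most $8e^{-M}\le p/4$. The states outside $U$ also contribute at most $p/4$ to $p$. The remaining states contribute at least $p/2$. The Cauchy–Schwarz inequality and (10) then give

$$\frac{p^2}4\le32\,\Gamma\int P_t(E_j-E)\frac{1_{\{\ell_j(t)\le e^M\}}}{F_j^t}\,d\mu.$$

By (11),

$$-\partial_t\ln\Gamma(E,t)\le C\int\frac{P_t(E_j-E)}{p(E,t)}\,\frac{1_{\{\ell_j(t)\le e^M\}}}{F_j^t}\,d\mu. \tag{13}$$

We integrate (13) over $t\in[t_1,t_M(E)]$ and over $E\in B$ with respect to $\nu$. Two bounds control the right side.

First, divide the energy axis into intervals of length $\eta$. On each such interval $I$ we have $p\ge\nu(I)/2$. Summing over the intervals gives

$$\int\frac{P_t(\lambda-E)}{p(E,t)}\,d\nu(E)\le C\qquad\text{for all }\lambda\text{ and }t.$$

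Second, $\ell_j(t)=L$ exactly when $R_j(L)\le t<R_j(L+1)$. Hence

$$\int_{t_1}^\infty\frac{1_{\{\ell_j(t)\le e^M\}}}{F_j^t}\,dt\le I_j(M).$$

The function $\Gamma(\cdot,t_1)$ is bounded below by a positive constant. Using (12) and (8), we arrive at

$$\nu(B)\Big(\frac{\delta M}{1+\delta}-C\Big)\le C\int I_j(M)\,d\mu=o(M).$$

Thus $\nu(B)=0$. Almost surely, $\gamma(E_j)>0$ for every state in $\mathcal C$.

Positivity of $\gamma(E_j)$ does not by itself determine the decay of $c^j$, because $E_j$ depends on the sample. The last two steps deal with this.

**Step 4: boxes have few eigenvalues near $E_j$.** Put $\lambda=t^{1+\delta}$ and $a=t^{-1-\delta/2}$, with $t$ so large that $a\lambda\ge8$. Call $j\in\mathcal C$ *crowded* if, for some $L\ge\lambda$, the restriction of $J$ to $(x_j,x_j+L]$ has more than $aL$ eigenvalues within $e^{-3t}$ of $E_j$. We claim that

$$\mu(\text{crowded})\le96\,t^{-\delta/2}. \tag{14}$$

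First allow only lengths $L\le L_*$. Partition the energy axis into half-open intervals $I$ of length $e^{-3t}$. Let $n(I)$ be the number of eigenvalues of $J$ restricted to $[1,X+L_*]$ that lie in $I$ or in one of its two neighbours.

Fix $I$, and consider the crowded states with energy in $I$ and anchor in $[1,X]$. Select one with the leftmost anchor $x$, together with a box $(x,x+L]$ that makes it crowded. Remove all states anchored in $[x,x+L]$, and repeat. The selected boxes are disjoint. By Step 2, each round removes at most $8(L/\lambda+1)\le16L/\lambda$ states.

Cutting a bond changes the number of eigenvalues in an interval by at most two. Summing over the selected boxes therefore gives

$$n(I)\ge\sum(aL-4)\ge\frac a2\sum L.$$

So there are at most $32n(I)/(a\lambda)$ of the states considered. Since $\sum_In(I)=3(X+L_*)$, the number of crowded states anchored in $[1,X]$ is at most $96(X+L_*)/(a\lambda)$. Average, divide by $X$, and let first $X$ and then $L_*$ tend to infinity. This proves (14).

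By the Borel–Cantelli lemma, almost surely each state of $\mathcal C$ is crowded for only finitely many of the values $t=2^k$.

**Step 5: the decay rate.** Take such a state, with energy $E$, and put the origin at its anchor. Let $\Delta_1,\dots,\Delta_L$ be the distances from $E$ to the eigenvalues of $J_{[1,L]}$, and set

$$S_L(y)=\frac1L\sum_i\ln\max(\Delta_i,y).$$

For fixed $y>0$, $S_L(y)$ tends to $\int\ln\max(|\lambda-E|,y)\,d\mathcal N(\lambda)$. By (3), this limit decreases to $\gamma(E)+\mathbb E\ln V_0$ as $y\to0$.

The upper left entry of $T(L,0;z)$ is $\det(z-J_{[1,L]})/(V_1\cdots V_L)$. Up to bounded factors, the other entries have the same form with one or both end sites deleted. Hence $\limsup L^{-1}\ln\|T(L,0;E)\|\le\gamma(E)$, which is the bound of Craig and Simon [19]. Since $r_L\ge r_0/\|T(L,0;E)\|$, we get

$$\liminf L^{-1}\ln r_L\ge-\gamma(E).$$

For the opposite inequality, put $s=L^{1/(1+\delta)}$ and $\eta_L=e^{-2s}$. For large $L$ we have $R(L)\le s$. Lemma 1(i) at $z=E+i\eta_L$ gives

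$$\frac{e^{LS_L(\eta_L)}}{V_1\cdots V_L}\le Ce^{2s}\,\frac{r_0}{r_L}. \tag{15}$$

Fix a large $k_1$, let $y=\exp(-3\cdot2^{k_1})$, and take $L$ so large that $\eta_L<y$. Group the eigenvalues with $\Delta_i<y$ according to the index $k\ge k_1$ for which

$$\exp(-3\cdot2^{k+1})<\max(\Delta_i,\eta_L)\le\exp(-3\cdot2^k).$$

A nonempty group has $2^k\le s$, that is, $L\ge2^{k(1+\delta)}$. By Step 4 it has at most $L\,2^{-k(1+\delta/2)}$ members. Therefore

$$S_L(y)-S_L(\eta_L)\le6\sum_{k\ge k_1}2^{-k\delta/2}.$$

Letting $L\to\infty$ and then $k_1\to\infty$ gives $\liminf S_L(\eta_L)\ge\gamma(E)+\mathbb E\ln V_0$. Since $s=o(L)$, (15) yields $\limsup L^{-1}\ln r_L\le-\gamma(E)$. ∎

### 3.2. Proof of Theorem 2

Choose $\rho$ so large that $6\cdot5^\alpha\Lambda\le\rho$, where $\Lambda=\sqrt{\rho+2}$. Put $W_k=W_0\rho^k$ with $W_0$ large, and

$$M_k=4\Lambda^2\exp\sum_{i\ge k}W_i^{-1/2}\le8\Lambda^2.$$

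Except in the last step, constants depend only on $\alpha$ and $\rho$.

Let $\mathcal K_k$ consist of all translates of chains of the form

$$(\varepsilon_{3n},\varepsilon_{3n+1},\varepsilon_{3n+2})=(0,d_n,-d_n),\qquad(V_{3n},V_{3n+1},V_{3n+2})=(a_n,h_n,b_n),$$

with $|d_n-W_k|\le1$, $a_n,b_n\in[\frac12,\Lambda]$ and $h_n\in[M_k^{-1},M_k]$. This set is compact in the product topology.

**Step 1: renormalization.** Given $J'\in\mathcal K_{k+1}$ with entries $\varepsilon_n',V_n'$, we construct $J=\mathcal R_kJ'\in\mathcal K_k$. Write $W=W_k$ and $Z=(\rho+2)W$. Since $Z-|\varepsilon_n'|\ge2W-1$, the equations

$$X_n=Z-\varepsilon_n'-\frac{V_{n-1}'^2}{X_{n-1}},\qquad Y_{n-1}=Z+\varepsilon_n'-\frac{V_n'^2}{Y_n} \tag{16}$$

have unique solutions with $X_n,Y_n\ge W$, by the contraction principle. These depend continuously on $J'$. Define

$$a_n^2=\frac{X_n+V_n'^2/Y_n}{2W},\quad b_n^2=\frac{Y_n+V_n'^2/X_n}{2W},\quad h_n=\frac{V_n'}{a_nb_n},\quad d_n=\frac{X_n}{a_n^2}-W.$$

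Since $b_n^2/a_n^2=Y_n/X_n$, we have

$$a_n^2(W+d_n)=X_n,\qquad a_n^2(W-d_n)=V_n'^2/Y_n,$$

$$b_n^2(W+d_n)=Y_n,\qquad b_n^2(W-d_n)=V_n'^2/X_n.$$

Together with (16), these imply

$$d_n^2+h_n^2=W^2,\qquad a_n^2+b_{n-1}^2=\rho+2,\qquad a_n^2d_n-b_{n-1}^2d_{n-1}=-\varepsilon_n'. \tag{17}$$

We check that $J\in\mathcal K_k$. We have

$$a_n^2=\frac{Z-\varepsilon_n'}{2W}+O(W^{-2}),\qquad b_n^2=\frac{Z+\varepsilon_{n+1}'}{2W}+O(W^{-2}).$$

So $a_n,b_n\in[\frac12,\Lambda]$, and $d_n=W+O(1/W)$. If $V_n'$ is a bond of type $h$, then $\varepsilon_n'=-\varepsilon_{n+1}'=\rho W+O(1)$. In that case $h_n=V_n'(1+O(1/W))$, which lies in $[M_k^{-1},M_k]$ by the definition of $M_k$. For the other bonds, $h_n\in[1/(2\Lambda^2),4\Lambda]$, which suffices.

The map $\mathcal R_k$ turns a translation by one site into a translation by three. The sets of all translates of $\mathcal R_0\cdots\mathcal R_{K-1}\mathcal K_K$ are therefore compact, nonempty and decreasing in $K$. Their intersection is translation invariant and carries an ergodic probability measure. This is our stationary chain.

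By (17) and $V_n'=a_nh_nb_n$, the chain $J$ determines $J'$. Each sample thus comes with a chain in $\mathcal K_k$ at every level $k$.

**Step 2: lifting states.** For a sequence $\chi$ on $J'$, put $\varphi_n=(-1)^n\chi_n$ and $\omega=E^2-W^2$. Define

$$\begin{aligned}\psi_{3n}&=\omega\varphi_n,\\ \psi_{3n+1}&=(E+d_n)a_n\varphi_n+h_nb_n\varphi_{n+1},\\ \psi_{3n+2}&=h_na_n\varphi_n+(E-d_n)b_n\varphi_{n+1}.\end{aligned} \tag{18}$$

Substitution, using (17), shows that $(J-E)\psi$ vanishes at the sites $3n\pm1$, and that

$$((J-E)\psi)_{3n}=-(-1)^n((J'-E')\chi)_n,\qquad E'=E(\rho+2-\omega). \tag{19}$$

For $|E'|\le\rho W+1$, this cubic equation for $E$ has three roots $E=\sigma W+O(1/W)$, $\sigma\in\{-1,0,1\}$. Each root has derivative $O(W^{-2})$ with respect to $E'$. For $\sigma=0$ we have $\omega=-W^2+O(1)$. For $\sigma=\pm1$ we have $\omega=\rho+2-E'/E\in[1,2\rho+3]$.

Divide (18) by $\omega$ if $\sigma=0$, and by $2W$ otherwise. With $\chi_n^*=\max_{|i-n|\le1}|\chi_i|$, the result satisfies

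$$|\psi_{3n+\sigma}|=\theta_n|\chi_n|+O(\chi_n^*/W),\qquad|\psi_{3n+\sigma'}|=O(\chi_n^*/W)$$

for the other two values $\sigma'\in\{-1,0,1\}$. Here $\theta_n\in[\frac12,\Lambda]$ equals $b_{n-1}$, $1$ or $a_n$ for $\sigma=-1$, $0$ or $1$, respectively.

Suppose that $\chi_{n_0}=1$ and $|\chi_n|\le y'|n-n_0|^{-\alpha}$ for $n\ne n_0$, with $y'\le1$. At $m_0=3n_0+\sigma$ we have $|\psi_{m_0}|\ge1/3$. Rescale so that $\psi_{m_0}=1$. For $n\neq n_0$, the sites $3n$ and $3n\pm1$ are within $5|n-n_0|$ of $m_0$. Hence $|\psi_m|\le y|m-m_0|^{-\alpha}$ for $m\ne m_0$, with

$$y=3\cdot5^\alpha\Lambda y'+\frac CW\le\frac\rho2y'+\frac CW. \tag{20}$$

By (19), the supremum norm of the residual is multiplied by at most $2/W$ in passing from $\chi$ to $\psi$.

**Step 3: a basis of eigenstates.** At each level, group the sites into triples centred at the sites of zero potential. These triples are the sites of the next level. A site $x$ at level $0$ thereby acquires ancestors $x_k$ and digits $\sigma_k\in\{-1,0,1\}$, where $\sigma_k$ is the position of $x_k$ in its triple.

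Start at level $K$ with the vector $\delta_{x_K}$ and energy $0$. Lift it to level $0$, using the root $\sigma_k$ at level $k$. By (20) and induction, the tail constant at level $k$ is at most $2C/W_k$. The final residual is $O\big(W_K\prod_{k<K}(2/W_k)\big)$, which tends to zero. The energies at each level converge as $K\to\infty$, because the roots are contractions.

A subsequential limit is an exact solution, with an energy $E^x$ determined by the digits, and with

$$\psi_x=1,\qquad|\psi_m|\le\frac{2C}{W_0}|m-x|^{-\alpha}\quad(m\ne x). \tag{21}$$

Normalizing gives $c^x$ and the first bound in (7).

Sites with the same first $K$ digits differ by a multiple of $3^K$, so distinct sites have distinct digit sequences. The energy $E^x$ determines the digits through (19). The states $c^x$ therefore have distinct energies and are orthonormal.

Bessel's inequality gives $\sum_x(c_0^x)^2\le1$, and by stationarity this sum has mean one. It equals one almost surely, and the same holds at every site. The states form a basis.

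**Step 4: the envelope.** At the energies just constructed, $|\omega|\ge1$ at every level. A solution $\psi$ at level $k$ gives the solution $\chi_n=(-1)^n\psi_{3n}$ at level $k+1$, and it is recovered from $\chi$ by dividing (18) by $\omega$. The one-step transfer matrices at level $k$ have norm $O(W_k)$.

Consequently, $r_m(\psi)$ and $r_n(\chi)$ agree within a factor $W_k^C$ whenever $|m-3n|\le1$. After $K=O(\ln(2+|m-n|))$ levels, the ancestors of any two sites $m,n$ are equal or adjacent. Thus

$$|\ln(r_m/r_n)|\le C\sum_{k\le K}\ln W_k=O(\ln^2(2+|m-n|)).\qquad∎$$

### 3.3. Comparison with the numerical shape analysis

By part (a) of the Corollary, the forms $m^{-3}$ and $m^{-6}$ cannot be the asymptotic envelopes of eigenstates in any of the three models of [1], or in any other stationary chain. This does not contradict the data in [1]. They concern $D$ and $H$ in finite samples, and we have not computed those finite-size curves.

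Theorem 2 illustrates how little $D$ and $H$ reveal about the tail. By (21), its states have $D\to1$ and $H\to0$ as $W_0\to\infty$, just like states concentrated on a single site. Yet for each fixed $W_0$ their tails are heavy. If $F(L)/\ln L$ tended to infinity, (7) would imply (6), and Theorem 1 would force exponential decay. So $Q_m$ exceeds some inverse power of $m$ infinitely often.

In this example the highest peaks lie between two power laws. By part (c), minima of depth $\exp(-a\ln^2m)$ separate them. A power law can therefore govern the peaks of a state in a stationary chain, but never its whole envelope.

## 4. Conclusions

We have shown that power-law and stretched exponential envelopes are impossible for eigenstates of stationary chains, regardless of the range or form of the correlations. Almost surely, an eigenstate with rebound $O(L^\beta)$, $\beta<1$, either decays exponentially at the positive Lyapunov rate, or has a rebound at least of order $\sum_{n<L}F(n)/n$ along a sequence of lengths. For power-law tails this threshold is $\ln^2L$, and a chain with a complete set of eigenstates attains it.

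Theorem 1 does not assert that a given chain has eigenstates. We have also not determined how far the condition $R(L)=O(L^\beta)$ can be weakened.
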